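\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}
\newcommand{\e}{\varepsilon}
\begin{document}

\title{On an Elementary Construction of Spherically Symmetric Motions
of an Atmosphere Touching the Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Makino proved by the Nash-Moser theorem that small time-periodic solutions of
the linearized Euler equations for a planetary atmosphere approximate, on any
given time interval, true solutions which are smooth up to the vacuum boundary.
We give a short elementary proof of this theorem. The gas is replaced by
finitely many shells, whose motion is controlled by one energy inequality for
time derivatives. Smoothness in space is read off from an integral formula
after passing to the limit.
\end{abstract}

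\section{Introduction}

A spherically symmetric polytropic gas, lying on a solid ball and attracted by
that ball alone, has density $\rho$, velocity $u$ and pressure
$P=A\rho^\gamma$ subject to
\begin{equation}\label{euler}
\rho_t+\frac{1}{r^2}(r^2\rho u)_r=0,\qquad
\rho(u_t+uu_r)+P_r=-\frac{g_0\rho}{r^2}\qquad(r\geq R_0),
\end{equation}
with $\rho u=0$ at $r=R_0$. Here $\gamma>1$, and we write
$\alpha=1/(\gamma-1)$. By a choice of units, $R_0=1$, $g_0=\alpha$ and
$A=1/\gamma$. Throughout the article $R>1$ is fixed, and with it the
equilibrium
$$\bar\rho=\Big(\frac1r-\frac1R\Big)^{\alpha},\qquad
\bar P=\frac1\gamma\Big(\frac1r-\frac1R\Big)^{\alpha+1}
\qquad(1\leq r\leq R),$$
outside of which there is vacuum.\\

We recall what is known. The sound speed of the equilibrium vanishes like
$(R-r)^{1/2}$. Such a boundary is called a physical vacuum, and the standard
theory of symmetric hyperbolic systems does not reach it. Local existence in
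weighted Sobolev spaces was obtained in one dimension by Jang and Masmoudi
\cite{JM} and by Coutand and Shkoller \cite{CS}; see \cite{LXZ} for spherical
symmetry and \cite{IT} for the multi-dimensional theory. For \eqref{euler} with
$1<\gamma\leq2$, Makino \cite{Makino} constructed $C^\infty$ motions close to
the periodic solutions of the linearized problem. He used Hamilton's
Nash-Moser theorem, Kato's theory of linear evolution equations, and tame
estimates in spaces adapted to a Bessel operator. The closest work without
Nash-Moser iteration that we know is by Jang \cite{J2016}, who justified the
periodic approximation for gaseous stars by weighted energy estimates and Hardy
inequalities.\\

From now on $r\in[1,R]$ labels the particle whose equilibrium radius is $r$.
Its radius at time $t$ is written $r(1+y(t,r))$. Conservation of mass gives
$\rho=\bar\rho/J$, where
$$J=(1+y)^2(1+y+ry_r).$$
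Since $\bar P_r=-\alpha\bar\rho/r^2$, the momentum equation becomes
\begin{equation}\label{main}
\mathcal N(y):=y_{tt}-\frac{(1+y)^2}{\bar\rho r}
\frac{\partial}{\partial r}\big(\bar P(1-J^{-\gamma})\big)
-\frac{\alpha}{r^3}\Big((1+y)^2-\frac1{(1+y)^2}\Big)=0,
\end{equation}
to be solved with $y|_{r=1}=0$ and $|y|+|ry_r|<1$. This is equation (5) of
\cite{Makino}.\\

{\bf Main Goal} {\it Given $T>0$ and a periodic solution $y_1$ of the
linearized problem, construct by elementary means smooth solutions
$y=\e y_1+O(\e^2)$ of \eqref{main} on $[0,T]\times[1,R]$, the error being
$O(\e^2)$ in every $C^n$ norm.}\\

The precise statement is in Section 3, and the proof occupies Sections 4 and 5.
It rests on three observations.

First, with volume and pressure as unknowns, the space derivatives enter the
equations linearly, through a pair of mutually adjoint operators independent of
$t$. Time derivatives of any order therefore obey an energy inequality, and
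this survives when space derivatives are replaced by differences.

Second, the energy inequality of order about $2m$ requires uniform bounds for
only $m$ time derivatives. So we can afford to waste a fixed number of
derivatives in passing from the energy back to uniform bounds. For this it is
enough to integrate the two equations alternately from the two ends of the
interval.

Third, the same integrated equations show that a solution which is smooth in
time is smooth in space.

Several ingredients are borrowed. Estimating time derivatives first and then
using the equation is the strategy of \cite{CLS}, \cite{CS}. The time
derivative of our volume variable is essentially the quantity $(1+y)^2y_t$ used
in \cite{J2014}. Discretization of the Lagrangian space variable is classical;
it was applied to a viscous atmosphere by Okada and Makino \cite{OM}, and to
the degenerate wave equation of a whip by Preston \cite{Preston}. The cut-off
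in time, which disposes of compatibility conditions, comes from \cite{Makino}.
The simplification here is that the pointwise argument of Section 5.4 takes the
place of the weighted elliptic estimates and works directly on the difference
scheme. As a result we need no linear existence theory, no iteration scheme,
and no Hardy, Sobolev or interpolation inequality. The tools are the existence
theorem for ordinary differential equations, Gronwall's lemma and the
Arzel\`a-Ascoli theorem.

\section{The linearized problem}

We use the space variable
$$x=\frac1r-\frac1R\in[0,\ell],\qquad \ell=1-\frac1R<1,$$
and regard $r$ as a positive analytic function of $x$. The vacuum is at $x=0$
and the ground at $x=\ell$. Put
$$Dg:=x^{-\alpha}\partial_x(x^{\alpha+1}g)=xg_x+(\alpha+1)g.$$
As $\bar\rho=x^\alpha$, $\bar P=x^{\alpha+1}/\gamma$ and
$\partial_r=-r^{-2}\partial_x$, we have
\begin{equation}\label{Nx}
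\mathcal N(y)=y_{tt}-\frac{(1+y)^2}{r^3}
\Big(Dq+\alpha\big(1-(1+y)^{-4}\big)\Big),\qquad
q:=\frac{J^{-\gamma}-1}{\gamma}.
\end{equation}
The linearization at $y=0$ is thus
\begin{equation}\label{lin}
y_{tt}+\mathcal Ly=0,\quad y|_{r=1}=0,\qquad
\mathcal Ly:=\frac{1}{r^3}\big(D(3y+ry_r)-4\alpha y\big).
\end{equation}
The periodic solutions considered in \cite{Makino}, where $1<\gamma\leq2$, are
\begin{equation}\label{per}
y_1=\sin(\sqrt\lambda\,t+\theta_0)\,\Phi,
\end{equation}
with $\lambda>0$, $\mathcal L\Phi=\lambda\Phi$, $\Phi|_{x=\ell}=0$ and
$\Phi\in L^2((0,\ell),x^\alpha dx)$. Apart from \eqref{lin}, we need only their
smoothness. We include the classical argument, as does \cite{Makino}.

\begin{Lemma}\label{frob}
If $1<\gamma\leq2$, such a function $\Phi$ is analytic on $[0,\ell]$.
\end{Lemma}

{\bf Proof} Written out, $\mathcal L\Phi=\lambda\Phi$ is
$$x\Phi_{xx}+(\alpha+1-2rx)\Phi_x+\big(\lambda r^4+(\alpha-3)r\big)\Phi=0.$$
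The only singular point in $[0,\ell]$ is $x=0$, a regular singular point with
exponents $0$ and $-\alpha$. By the method of Frobenius \cite[Chapter 4]{CL}
there is a basis of solutions of which one is analytic at $0$ and the other is
asymptotic to $x^{-\alpha}$. Since $\alpha\geq1$, the latter is not in
$L^2(x^\alpha dx)$. \hfill$\blacksquare$

\section{Statement of the main result}

\begin{Theorem}\label{thm}
Let $\gamma>1$, and let $y_1\in C^\infty(\mathbb R\times[1,R])$ solve
\eqref{lin}. To each $T>0$ correspond positive constants
$\e_0,C_0,C_1,\dots$ with the following property. For $0<\e\leq\e_0$,
equation \eqref{main} has a solution
$$y=\e y_1+\e w\in C^\infty([0,T]\times[1,R]),\qquad y|_{r=1}=0,$$
such that, for every $n$,
$$\max_{j+k\leq n}\big\|\partial_t^j\partial_r^kw
\big\|_{L^\infty([0,T]\times[1,R])}\leq C_n\e.$$
\end{Theorem}

{\bf Remark} By Lemma \ref{frob}, for $1<\gamma\leq2$ we may take as $y_1$ the
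function \eqref{per} or a finite sum of such functions. This gives Theorem 1 of
\cite{Makino}, whose equation (16) for $w$ is
$\e^{-1}\mathcal N(\e y_1+\e w)=0$. The particle with label $r$ moves along
$r(1+\e y_1(t,r)+O(\e^2))$. Note that $\e_0$ does not depend on $n$.
\hfill$\square$\\

We prepare the proof by a change of unknowns. Besides the relative pressure $q$
of \eqref{Nx}, we use the displaced volume
$$z=\frac{r^3}{3}\big((1+y)^3-1\big),\qquad\mbox{so that}\quad
1+y=\eta:=\Big(1+\frac{3z}{r^3}\Big)^{1/3}.$$
Differentiation gives
$$J=1+r^{-2}z_r=1-r^{-4}z_x,\qquad
y_{tt}=r^{-3}\eta^{-2}z_{tt}-2r^{-6}\eta^{-5}z_t^2.$$
Therefore \eqref{Nx} is equivalent to the pair of identities
\begin{equation}\label{zq}
r^3\eta^{-2}\mathcal N(y)=F_0(x,z,z_t,z_{tt})-Dq,\qquad z_x=\Psi_0(x,q),
\end{equation}
where
\begin{align*}
F_0&=\eta^{-4}z_{tt}-2r^{-3}\eta^{-7}z_t^2-\alpha(1-\eta^{-4}),\\
\Psi_0&=r^4\big(1-(1+\gamma q)^{-1/\gamma}\big).
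\end{align*}

Let $K=[-1,T]\times[0,\ell]$. Denote by $z^\e,q^\e,e^\e$ the values of $z$, $q$
and $r^3\eta^{-2}\mathcal N(y)$ for $y=\e y_1$. Fix $\e_1,\delta>0$ so small
that these are smooth functions of $(t,x,\e)\in K\times[0,\e_1]$ and
$$|z^\e|+\delta\leq\frac14,\qquad \gamma(|q^\e|+\delta)\leq\frac12.$$
Because $\mathcal N(0)=0$ and $y_1$ solves \eqref{lin}, both $e^\e$ and
$\partial_\e e^\e$ vanish at $\e=0$. Hence $e^\e$ is $\e^2$ times a smooth
function of $(t,x,\e)$.

We look for $z=z^\e+v$, $q=q^\e+p$. Take $\chi\in C^\infty(\mathbb R)$ with
$\chi(t)=0$ for $t\leq-1/2$ and $\chi(t)=1$ for $t\geq0$, and put
\begin{align*}
F[v]&:=F_0(x,z^\e+v,z^\e_t+v_t,z^\e_{tt}+v_{tt})-F_0(x,z^\e,z^\e_t,z^\e_{tt}),\\
\Psi[p]&:=\Psi_0(x,q^\e+p)-\Psi_0(x,q^\e),\qquad\qquad f:=-\chi e^\e.
\end{align*}
The problem to be solved on $K$ is
\begin{equation}\label{sys}
F[v]=Dp+f,\qquad v_x=\Psi[p],\qquad v|_{x=\ell}=0.
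\end{equation}
Indeed, let $(v,p)$ be a smooth solution with $|v|,|p|\leq\delta$, and set
\begin{equation}\label{back}
y=\Big(1+\frac{3(z^\e+v)}{r^3}\Big)^{1/3}-1.
\end{equation}
The second equation of \eqref{sys} says that the relative pressure of $y$ is
$q^\e+p$. The first, together with \eqref{zq}, gives
$r^3\eta^{-2}\mathcal N(y)=(1-\chi)e^\e$. So $y$ solves \eqref{main} for
$t\geq0$, and it vanishes at $r=1$.\\

\textbullet\ {\it Only the following properties of \eqref{sys} will be used.}
\begin{itemize}
\item[(A)] $F$ is a smooth function of $(t,x,\e,v,v_t,v_{tt})$, and $\Psi$ of
$(t,x,\e,p)$, for $(t,x,\e)\in K\times[0,\e_1]$ and $|v|,|p|\leq\delta$.
Moreover $F[0]=\Psi[0]=0$.
\item[(B)] $F$ is affine in $v_{tt}$ with coefficient $a=a(t,x,\e,v)$. Both $a$
and $c:=\partial\Psi/\partial p$ lie between positive constants.
\item[(C)] $f=0$ for $t\leq-1/2$, and $f$ and each of its derivatives in
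$(t,x)$ are $O(\e^2)$ on $K$.
\end{itemize}
For (B), note that $a=\eta^{-4}$ and $c=r^4(1+\gamma q)^{-1-1/\gamma}$.

\section{Proof of the main result}

For an integer $N\geq1$ let $h=\ell/(N+1)$ and $x_i=ih$. For vectors
$v=(v_i)_{i=1}^N$ and $p=(p_i)_{i=1}^N$ define
$$(\nabla_hv)_i=\frac{v_{i+1}-v_i}{h},\qquad
(D_hp)_i=\frac{Q_i-Q_{i-1}}{hx_i^\alpha},\qquad Q_i:=x_i^{\alpha+1}p_i,$$
with the conventions $v_{N+1}=0$ and $Q_0=0$. We approximate \eqref{sys} by
\begin{equation}\label{disc}
F[v_i]=(D_hp)_i+f_i,\qquad (\nabla_hv)_i=\Psi[p_i]\qquad(1\leq i\leq N),
\end{equation}
with $v=v_t=0$ at $t=-1$. Here $F[v_i]$, $\Psi[p_i]$ and $f_i$ are evaluated at
$x=x_i$. Summing the first equation from the vacuum and the second from the
ground, we get
\begin{equation}\label{sum}
x_i^{\alpha+1}p_i=h\sum_{j=1}^ix_j^\alpha\big(F[v_j]-f_j\big),\qquad
v_i=-h\sum_{j=i}^N\Psi[p_j].
\end{equation}
The following estimate will be proved in the next section.

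\begin{Proposition}\label{unif}
There is $\e_0\in(0,\e_1]$ such that, for $0<\e\leq\e_0$ and every $N$, the
problem \eqref{disc} has a smooth solution on $[-1,T]$ with
$|v_i|,|p_i|\leq\delta/2$ and
$$|\partial_t^kv_i|+|\partial_t^kp_i|\leq B_k\e^2\qquad(k=0,1,2,\dots).$$
The constants $B_k$ are independent of $N,i,t,\e$.
\end{Proposition}

We deduce Theorem \ref{thm} from it.\\

{\bf Existence.} Fix $\e\in(0,\e_0]$. Let $v^h,Q^h$ be the functions on $K$,
piecewise linear in $x$, with values $v_i,Q_i$ at $x_i$ for $0\leq i\leq N+1$.
For this purpose we set $v_0=v_1$ and $Q_{N+1}=Q_N$. By \eqref{disc}, each
slope in $x$ of $\partial_t^kv^h$ or $\partial_t^kQ^h$ is one of
$$\partial_t^k\big(\Psi[p_i]\big),\qquad
x_i^\alpha\,\partial_t^k\big(F[v_i]-f_i\big),\qquad 0.$$
Hence, by Proposition \ref{unif}, for each $k$ the functions $\partial_t^kv^h$
and $\partial_t^kQ^h$ are bounded and Lipschitz continuous on $K$, uniformly in
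$h$. By the Arzel\`a-Ascoli theorem and a diagonal argument, there is a
sequence $h\to0$ along which $v^h\to v$ and $Q^h\to Q$ uniformly, together with
all their time derivatives. In particular $\partial_t^kv$ is continuous on $K$
and $|\partial_t^kv|\leq B_k\e^2$.

For $x>0$ put $p=x^{-\alpha-1}Q$. Then $p_i(t)\to p(t,x)$ whenever
$x_i\to x>0$, and we have $|v|,|p|\leq\delta/2$. The sums in \eqref{sum} are
integrals of uniformly bounded step functions which converge at every point of
$(0,\ell)$. By bounded convergence,
$Q=\int_0^x\xi^\alpha(F[v]-f)(t,\xi)\,d\xi$, and
\begin{equation}\label{int}
p(t,x)=\int_0^1\sigma^\alpha\big(F[v]-f\big)(t,\sigma x)\,d\sigma,\qquad
v(t,x)=-\int_x^\ell\Psi[p](t,\xi)\,d\xi.
\end{equation}
The first formula extends $p$ continuously to $x=0$.\\

{\bf Regularity.} Say that a function $g$ on $K$, depending on $\e$, is
{\it of class $k$} if, for all $j\geq0$ and $0\leq l\leq k$, the derivative
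$\partial_t^j\partial_x^lg$ exists, is continuous on $K$, and is bounded by
$C_{jl}\e^2$ with $C_{jl}$ independent of $\e$. We have just seen that $v$ is
of class $0$.

Suppose that $v$ is of class $k$. Then so is $F[v]-f$, by (A) and (C). In fact,
each term produced by the chain rule either has a derivative of $v$ as a
factor, or is a partial derivative of $F$ in $(t,x)$ alone, and this vanishes
when $(v,v_t,v_{tt})=0$. Differentiating the first formula of \eqref{int} under
the integral sign, we find that $p$ is of class $k$. Then so is $\Psi[p]$,
again by (A). Now the second formula shows that $v$ is of class $k+1$.

By induction, $v$ and $p$ belong to $C^\infty(K)$ and are $O(\e^2)$ in every
$C^n(K)$. Differentiating the formulas for $Q$ and $v$ in $x$, we obtain
\eqref{sys}. So the function $y$ of \eqref{back} solves \eqref{main} for
$0\leq t\leq T$. The difference $\e w=y-\e y_1$ is a smooth function of
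$(t,x,\e,v)$ which vanishes at $v=0$, and is therefore $O(\e^2)$ in every
$C^n(K)$. The same holds in the variable $r$, since $r\mapsto x$ is a
diffeomorphism of $[1,R]$ onto $[0,\ell]$. Finally $|y|+|ry_r|<1$ after
decreasing $\e_0$ once. This proves Theorem \ref{thm}. \hfill$\blacksquare$

\section{Uniform estimate of solutions of the difference equations}

It remains to prove Proposition \ref{unif}.

\subsection{Notations}

Since $c>0$, the second equation of \eqref{disc} determines
$p_i\in(-\delta,\delta)$ as a smooth function of $(t,v)$, as long as
\begin{equation}\label{dom}
|v_i|<\delta,\qquad
\Psi(t,x_i,\e,-\delta)<(\nabla_hv)_i<\Psi(t,x_i,\e,\delta)
\qquad(1\leq i\leq N).
\end{equation}
These conditions hold at $v=0$. Since $a>0$, the first equation can be solved
for $\partial_t^2v_i$. Thus \eqref{disc} is a smooth system of ordinary
differential equations of second order for $v$ in the region \eqref{dom}, and
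by a solution we always mean one in that region. There is a unique maximal
solution with $v=v_t=0$ at $t=-1$. It is smooth, and by (A), (C) and uniqueness
we have $v=p=0$ for $t\leq-1/2$.

We regard vectors as functions on the grid $\{x_1,\dots,x_N\}$, and write
$$g^{(k)}=\partial_t^kg,\qquad V_k=\sum_{l=0}^k|v^{(l)}|,\qquad
\Pi_k=\sum_{l=0}^k|p^{(l)}|.$$
So $V_k$ and $\Pi_k$ are functions of $t$ and of the grid point. Let
$$(g|\tilde g)=h\sum_{i=1}^Nx_i^\alpha g_i\tilde g_i,\qquad
\|g\|=(g|g)^{1/2}.$$
As $Q_0=v_{N+1}=0$, any two vectors $v,p$ satisfy
\begin{equation}\label{sbp}
(D_hp|v)+(xp|\nabla_hv)=\sum_{i=1}^N(Q_iv_{i+1}-Q_{i-1}v_i)=0.
\end{equation}
We shall also use the inequalities
\begin{equation}\label{elem}
h\sum_{j=1}^ix_j^\theta\leq x_i^{\theta+1}\quad(\theta\geq0),\qquad
h\sum_{j=1}^Nx_j^{-1/2}\leq\int_0^1\frac{dx}{\sqrt x}=2.
\end{equation}

\subsection{Reduction to one lemma}

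Fix an integer $s\geq\alpha+1$, and put $m_0=2s+5$.

\begin{Lemma}\label{key}
Let $m\geq m_0$ and $M>0$. Suppose that $0<\e\leq\e_1$, $-1<\tau\leq T$, and
that the solution of \eqref{disc} exists and satisfies $V_m+\Pi_m\leq M$ at all
grid points for $-1\leq t\leq\tau$. Then, on the same set,
$$V_{m+1}+\Pi_{m+1}\leq C(m,M)\,\e^2,$$
where $C(m,M)$ is independent of $N$, $\e$ and $\tau$.
\end{Lemma}

{\bf Proof of Proposition \ref{unif}} Choose $\e_0\leq\e_1$ with
$C(m_0,\delta/2)\,\e_0^2\leq\delta/4$, and let $\e\leq\e_0$. The maximum of
$V_{m_0}+\Pi_{m_0}$ over the grid is continuous in $t$ and vanishes for
$t\leq-1/2$. It can never reach $\delta/2$, because at the first such time
Lemma \ref{key} would bound it by $\delta/4$. Hence $|v_i|$, $|\partial_tv_i|$
and $|p_i|$ stay below $\delta/2$. So $(t,v,v_t)$ stays in a compact subset of
the domain of the differential equations, and the solution exists on $[-1,T]$.
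Now apply Lemma \ref{key} with $\tau=T$ successively for $m=m_0,m_0+1,\dots$.
The conclusion of each step supplies the hypothesis of the next, with a
constant $M$ independent of $N$ and $\e$. No further smallness of $\e$ is
needed. \hfill$\blacksquare$\\

In the rest of the section we assume the hypotheses of Lemma \ref{key} and put
$$n=2m-3.$$
The constants $C$, and those implied by $O(\cdot)$, may depend on $m$ and $M$,
but not on $N$, $\e$, $\tau$, $t$ or the grid point.

\subsection{The energy estimate}

The nonlinear terms are handled at each grid point by the chain rule.

\begin{Proposition}\label{chain}
For $0\leq k\leq n$ we have
\begin{equation}\label{c1}
|\partial_t^k(F[v])|\leq CV_{k+2},\qquad |\partial_t^k(\Psi[p])|\leq C\Pi_k.
\end{equation}
Moreover
\begin{equation}\label{c2}
\partial_t^n(F[v])=av^{(n+2)}+O(V_{n+1}),\qquad
\partial_t^{n+1}(\Psi[p])=cp^{(n+1)}+O(\Pi_n).
\end{equation}
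\end{Proposition}

{\bf Proof} Let $\Theta(t,X)$ stand either for $F$, with $X=(v,v_t,v_{tt})$ and
$\mu=m-2$, or for $\Psi$, with $X=p$ and $\mu=m$. In both cases
$X,X^{(1)},\dots,X^{(\mu)}$ are bounded, and so is each partial derivative of
$\Theta$ on the segment from $0$ to $X$. Since $\Theta(t,0)=0$, we have
$(\partial_t^k\Theta)(t,X)=O(|X|)$ for every $k\geq0$.

Let $1\leq k\leq2\mu+1$. The $k$-th derivative of $t\mapsto\Theta(t,X(t))$ is
the sum of $(\partial_t^k\Theta)(t,X)$, of $\partial_X\Theta\cdot X^{(k)}$, and
of terms bounded by
$$C|X^{(l_1)}|\cdots|X^{(l_d)}|,\qquad d\geq1,\quad 1\leq l_1,\dots,l_d<k,
\quad l_1+\dots+l_d\leq k.$$
In such a term at most one of $l_1,\dots,l_d$ exceeds $\mu$, so all factors but
one are bounded. Hence
$$\frac{d^k}{dt^k}\Theta(t,X)=\partial_X\Theta\cdot X^{(k)}
+O\Big(\sum_{l<k}|X^{(l)}|\Big).$$
This gives \eqref{c1} and \eqref{c2}, because $2\mu+1=n$ for $F$ and
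$2\mu+1\geq n+1$ for $\Psi$. \hfill$\blacksquare$

\begin{Proposition}\label{energy}
We have $\|V_{n+1}\|\leq C\e^2$ for $-1\leq t\leq\tau$.
\end{Proposition}

{\bf Proof} Differentiate the first equation of \eqref{disc} $n$ times and the
second $n+1$ times. By \eqref{c2} and (C),
$$av^{(n+2)}=D_hp^{(n)}+O(V_{n+1}+\e^2),\qquad
cp^{(n+1)}=\nabla_hv^{(n+1)}+O(\Pi_n).$$
Let
$$E=(av^{(n+1)}|v^{(n+1)})+(cxp^{(n)}|p^{(n)})
+\sum_{k\leq n}\|v^{(k)}\|^2+\sum_{k<n}\|\sqrt x\,p^{(k)}\|^2.$$
By (B), $E$ is comparable to $\|V_{n+1}\|^2+\|\sqrt x\,\Pi_n\|^2$. The time
derivatives of the two sums are $O(E)$ by the Cauchy-Schwarz inequality. Those
of $a$ and $c$ are bounded, since $v_t$ and $p_t$ are. Using also
$\|1\|\leq1$, we get
$$\frac{dE}{dt}\leq2(D_hp^{(n)}|v^{(n+1)})+2(xp^{(n)}|\nabla_hv^{(n+1)})
+C(E+\e^4).$$
The first two terms on the right cancel by \eqref{sbp}. As $E(-1)=0$ and
$\tau\leq T$, Gronwall's lemma gives $E\leq C\e^4$. \hfill$\blacksquare$

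\subsection{Proof of Lemma \ref{key}}

We remove the weight from Proposition \ref{energy}, paying two time derivatives
for each half power of $x$. Fix $t$. Differentiating \eqref{sum} in time and
using \eqref{c1}, (C) and \eqref{elem}, we obtain for $0\leq k\leq n$
\begin{align}
\Pi_k(x_i)&\leq C\e^2+Cx_i^{-\alpha-1}\,h\sum_{j=1}^ix_j^\alpha V_{k+2}(x_j),
\label{P}\\
V_k(x_i)&\leq C\,h\sum_{j=i}^N\Pi_k(x_j).\label{V}
\end{align}
Put $\beta_\nu=\max\{(\alpha+1-\nu)/2,\,0\}$. We claim that
\begin{equation}\label{claim}
\Pi_{n-1-2\nu}(x_i)\leq C\e^2x_i^{-\beta_\nu}\qquad(\nu=0,1,\dots,s).
\end{equation}

By the Cauchy-Schwarz inequality, \eqref{elem} and Proposition \ref{energy},
$$h\sum_{j=1}^ix_j^\alpha V_{n+1}(x_j)\leq x_i^{(\alpha+1)/2}\|V_{n+1}\|
\leq C\e^2x_i^{(\alpha+1)/2}.$$
Since $x_i<1$, inequality \eqref{P} with $k=n-1$ gives \eqref{claim} for
$\nu=0$.

Suppose that \eqref{claim} holds for some $\nu<s$. We have
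$\beta_\nu\leq\beta_{\nu+1}+1/2$ and $\beta_{\nu+1}\geq0$, so that
$x_j^{-\beta_\nu}\leq x_i^{-\beta_{\nu+1}}x_j^{-1/2}$ for $j\geq i$. Thus
\eqref{V} and the second inequality of \eqref{elem} yield
$$V_{n-1-2\nu}(x_i)\leq C\e^2x_i^{-\beta_{\nu+1}}.$$
Insert this in \eqref{P} with $k=n-3-2\nu$, and apply the first inequality of
\eqref{elem} with $\theta=\alpha-\beta_{\nu+1}\geq\alpha/2$. The result is
\eqref{claim} for $\nu+1$.

Finally, $\beta_s=0$, and $n-1-2s=2m-4-2s\geq m+1$ because $m\geq2s+5$. So
\eqref{claim} with $\nu=s$ gives $\Pi_{m+1}\leq C\e^2$, and then \eqref{V}
gives $V_{m+1}\leq C\e^2$. This proves Lemma \ref{key}, and with it
Proposition \ref{unif} and Theorem \ref{thm}. \hfill$\blacksquare$

\begin{thebibliography}{99}
\bibitem{CL} E. A. Coddington and N. Levinson, Theory of Ordinary Differential
Equations, McGraw-Hill, 1955.
\bibitem{CLS} D. Coutand, H. Lindblad and S. Shkoller, A priori estimates for
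the free-boundary 3-D compressible Euler equations in physical vacuum,
Comm. Math. Phys., 296(2010), 559-587; arXiv:0906.0289.
\bibitem{CS} D. Coutand and S. Shkoller, Well-posedness in smooth function
spaces for moving-boundary 1-D compressible Euler equations in physical vacuum,
Comm. Pure Appl. Math., 64(2011), 328-366; arXiv:0910.3136.
\bibitem{IT} M. Ifrim and D. Tataru, The compressible Euler equations in a
physical vacuum: a comprehensive Eulerian approach, arXiv:2007.05668.
\bibitem{J2014} J. Jang, Nonlinear instability theory of Lane-Emden stars,
Comm. Pure Appl. Math., 67(2014), 1418-1465; arXiv:1211.2463.
\bibitem{J2016} J. Jang, Time-periodic approximations of the Euler-Poisson
system near Lane-Emden stars, Anal. PDE, 9(2016), 1043-1078.
\bibitem{JM} J. Jang and N. Masmoudi, Well-posedness for compressible Euler
equations with physical vacuum singularity, Comm. Pure Appl. Math., 62(2009),
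1327-1385; arXiv:0806.1782.
\bibitem{LXZ} T. Luo, Z. Xin and H. Zeng, Well-posedness for the motion of
physical vacuum of the three-dimensional compressible Euler equations with or
without self-gravitation, Arch. Ration. Mech. Anal., 213(2014), 763-831;
arXiv:1402.3640.
\bibitem{Makino} T. Makino, On spherically symmetric motions of the atmosphere
surrounding a planet governed by the compressible Euler equations,
arXiv:1210.3670.
\bibitem{OM} M. Okada and T. Makino, Free boundary problem for the equation of
spherically symmetric motion of viscous gas, Japan J. Indust. Appl. Math.,
10(1993), 219-235.
\bibitem{Preston} S. C. Preston, The motion of whips and chains,
J. Differential Equations, 251(2011), 504-550; arXiv:1105.1944.
\end{thebibliography}
\end{document}
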